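\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ddbar}[2]{\frac{\dd #1}{2\pi\ii #2}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sK}{\mathscr K}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ic}{\mathrm{ic}}
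\newcommand{\LL}{\mathrm L}
\newcommand{\RR}{\mathrm R}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\lz}{\mathrm z}
\newcommand{\lx}{\mathrm x}
\newcommand{\lh}{\mathrm h}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Multi-point distributions of periodic TASEP by polynomial interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baik and Liu expressed the space-time multi-point distribution of the periodic totally asymmetric simple exclusion process, started from any configuration, as an integral of a Fredholm determinant, and they found its limit in the relaxation time scale. We give short, self-contained proofs of both results. The transition probabilities are not used, and no sum over configurations is evaluated. Instead, we show that a condition on the position of a particle is detected by the degrees in a polynomial division. The Fredholm determinant then arises by writing one linear map in two systems of coordinates, and its kernel is a matrix of Lagrange interpolation coefficients.
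\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a model in the Kardar--Parisi--Zhang (KPZ) class, correlations at time $t$ extend over distances of order $t^{2/3}$. A system of period $L$ therefore begins to feel its size when $t$ is of order $L^{3/2}$, the \emph{relaxation time scale}. The basic solvable example is the periodic totally asymmetric simple exclusion process (PTASEP). Its one-point distributions in this scale were found in \cite{Pro16,BL18,Liu18}, and its multi-time distributions for the step initial condition in \cite{BL19}. General initial conditions were treated by Baik and Liu in \cite{BL21}.

We give simpler proofs of the two general theorems of \cite{BL21}.
\begin{enumerate}
\item[1)] The finite-time formula for the multi-point distribution with an arbitrary initial condition \cite[Theorem 3.1]{BL21}; see Theorem~\ref{thm:finite}.
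\item[2)] The limit of this distribution in the relaxation time scale \cite[Theorem 6.4]{BL21}; see Theorem~\ref{thm:limit}. We need no rates of convergence in the hypotheses, and no additional tail condition when the first two times coincide.
\end{enumerate}
The applications in \cite{BL21} to particular deterministic and random initial conditions are not revisited.

\bigskip

The existing proof of the finite-time formula has three stages. The transition probabilities are computed in \cite[Proposition 5.1]{BL18}. They are summed over the configurations at the observation times in \cite[Theorem 3.1]{BL19}, by means of a Cauchy-type summation identity \cite[Proposition 3.4]{BL19} and a convergence argument. The outcome is a Toeplitz-like determinant. This is converted to a Fredholm determinant in \cite[Proposition 4.1]{BL21}, by expanding both determinants and matching the terms.

Liao \cite{Liao22} carried out the same program in discrete time, quoting the last identity. Prolhac \cite{Pro20} derived multi-time formulas from an expansion in Bethe eigenstates, which relies on their completeness and on the Slavnov and Gaudin determinants. The formula of \cite{BL21} is the input for Liu's multi-time formula on the line \cite{Liu22}. It is also the input for the recent work of Baik, Liao and Liu \cite{BLL26}, who obtain the limit for all upper semicontinuous initial profiles. Matetski and Remenik \cite{MR26} give a different solution by biorthogonalization; it starts from the transition probabilities and concerns a single time.

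\bigskip

Our proof avoids all three computations. To a configuration we attach its Bethe wave function, viewed as an exterior product of $N$ remainders modulo the polynomial $w^N(w+1)^{L-N}-s$. With a normalization depending on two integers $k$ and $a$, this product contains only non-negative powers of $s$ if the $k$th particle has reached the site $a$, and only negative powers if it has not. Thus one Cauchy integral in $s$ produces the indicator of the event that we want (Lemma~\ref{lm:indicator}). This is the main new observation. Alternating it with the eigenvalue relation gives the Toeplitz-like formula.

The Toeplitz-like determinant is the determinant of a linear system for a chain of polynomials. If we describe the same polynomials by their values at different nodes, the system takes the form $I-K$ (Proposition~\ref{prop:det}). No series expansion or Cauchy determinant is needed. For the limit theorem, the decay of the kernel at all the Bethe roots follows from two identities for the triangle with vertices $-1,0,w$.

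Several ingredients are not new. The formulas themselves and most of the notation are due to Baik and Liu. The determinantal eigenfunctions and the cancellation in Lemma~\ref{lm:evolution} are the standard Bethe ansatz for TASEP; see \cite{GS92,Sch97,MS13,BL18}. Evaluating a block determinant in two ways is a classical device, which here amounts to passing from transfer matrices to scattering matrices. For an operator proof of a different Toeplitz--Fredholm identity, see \cite{BW00}. Products over Bethe roots are turned into contour integrals as in \cite{BL18,BL19}. We prove everything that we use, apart from textbook facts.

\bigskip

Section~\ref{sec:model} describes the model and Section~\ref{sec:formula} states the finite-time formula. Its proof occupies Sections~\ref{sec:toeplitz}--\ref{sec:proof}. The limit theorem is stated and proved in Section~\ref{sec:limit}.

\section{PTASEP}\label{sec:model}

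Fix integers $0<N<L$ and put $\rho=N/L$. A \emph{configuration} is a strictly increasing sequence of integers $X=(x_k)_{k\in\Z}$ with $x_{k+N}=x_k+L$. The PTASEP $X(t)=(x_k(t))$ evolves as follows. At each ring of a Poisson clock of rate $N$, a class $j$ modulo $N$ is chosen uniformly. The particles with labels in this class move one step to the right, unless $x_{j+1}=x_j+1$. We write $\prob_Y$ for the law of the process started from $Y=(y_k)$.

When discussing the height function, we choose the labels so that $y_N\le0<y_{N+1}$ and set
\[
\mathbf h(n,t)=n+2N-2\max\{k:x_k(t)\le n\},\qquad n\in\Z .
\]
This is the usual height function: $\mathbf h(0,0)=0$, the slope is $-1$ at particles and $+1$ at holes, and $\mathbf h(n,\cdot)$ grows by $2$ at each jump from $n$ to $n+1$. For real $b$,
\begin{equation}\label{eq:height}
\mathbf h(n,t)\ge b\quad\Longleftrightarrow\quad x_k(t)\ge n+1\ \text{ for }\ k=N+1+\lfloor (n-b)/2\rfloor .
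\end{equation}

\section{Multi-point distributions}\label{sec:formula}

\subsection{The finite-time formula}

\begin{thm}[Finite-time formula]\label{thm:finite}
Let $Y$ be any configuration, let $0\le t_1\le\dots\le t_m$, and let $k_\ell,a_\ell\in\Z$ for $1\le\ell\le m$. Put $r_0=\rho^\rho(1-\rho)^{1-\rho}$. Then
\begin{equation}\label{eq:finite}
\prob_Y\bigg(\bigcap_{\ell=1}^m\{x_{k_\ell}(t_\ell)\ge a_\ell\}\bigg)
=\oint\cdots\oint\sC_Y(\bz)\sD_Y(\bz)\ddbar{z_1}{z_1}\cdots\ddbar{z_m}{z_m},
\end{equation}
where $\bz=(z_1,\dots,z_m)$ runs over circles about the origin with $0<|z_m|<\dots<|z_1|<r_0$. The functions $\sC_Y$ and $\sD_Y$ are given in Definitions~\ref{def:C} and~\ref{def:D}, and their product extends analytically to this whole domain.
\end{thm}

\subsection{Bethe roots and the initial condition}

Let
\[
p(w)=w^N(w+1)^{L-N},\qquad J(w)=\frac{p(w)}{p'(w)}=\frac{w(w+1)}{L(w+\rho)} .
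\]
For $0<|z|<r_0$, the set $\cS_z$ of \emph{Bethe roots} consists of the solutions of $p(w)=z^L$. None lies on the line $\Re w=-\rho$, where $|p|\ge r_0^L$. They are simple, since $p'$ has no zeros outside $\{0,-1,-\rho\}$. By continuity from $z=0$, there are $L-N$ roots to the left of this line and $N$ to its right. These form the sets $\cL_z$ and $\cR_z$. Put
\[
q_{z,\LL}(w)=\prod_{u\in\cL_z}(w-u),\qquad q_{z,\RR}(w)=\prod_{v\in\cR_z}(w-v),\qquad
H_z(w)=\begin{cases}q_{z,\LL}(w)/(w+1)^{L-N},&\Re w>-\rho,\\ q_{z,\RR}(w)/w^N,&\Re w<-\rho .\end{cases}
\]
At $z=0$ we take $q_{0,\LL}=(w+1)^{L-N}$, $q_{0,\RR}=w^N$ and $H_0=1$.

\begin{defn}[Energy function and characteristic function]
For $W=\{w_1,\dots,w_N\}$, $v\in\cR_z$ and $u\in\cL_z$, let
\[
\cG_Y(W)=\frac{\det\big[w_i^{j-1}(w_i+1)^{y_j+N-j}\big]_{i,j=1}^N}{\det\big[w_i^{j-1}\big]_{i,j=1}^N},\qquad
\cE_Y(z)=\cG_Y(\cR_z),\qquad
\ch_Y(v,u;z)=\frac{\cG_Y(\cR_z\cup\{u\}\setminus\{v\})}{\cE_Y(z)} .
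\]
\end{defn}

The function $\cG_Y$, denoted by $\cG_{\lambda(Y)}$ in \cite{BL21}, is a symmetric Laurent polynomial in the $w_i+1$. Its value at $w_1=\dots=w_N=0$ is the determinant of a unitriangular matrix of Taylor coefficients. Hence $\cE_Y$ is analytic in $|z|<r_0$ with $\cE_Y(0)=1$, and $\ch_Y$ is defined outside a discrete set of $z$.

\subsection{The functions $\sC_Y$ and $\sD_Y$}

Throughout the paper,
\[
z_0=z_{m+1}=0,\qquad s_\ell=z_\ell^L,\qquad (k_0,a_0,t_0)=(N+1,1,0).
\]
We shorten the subscript $z_\ell$ to $\ell$ in $\cS,\cL,\cR,q$ and $H$. The sets $\cS_\ell,\cL_\ell,\cR_\ell$ are taken to be empty for $\ell=0$ and $\ell=m+1$. Let
\[
F_\ell(w)=w^{N+1-k_\ell}(w+1)^{k_\ell-a_\ell-N}e^{t_\ell w},\qquad g_\ell=F_\ell/F_{\ell-1},
\]
so that $F_0=1$.

\begin{defn}[The factor $\sC_Y$]\label{def:C}
Set
\[
\mathrm E_\ell(z)=\prod_{u\in\cL_z}(-u)^{k_\ell-N-1}\prod_{v\in\cR_z}(v+1)^{k_\ell-a_\ell-N}e^{t_\ell v},
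\]
\[
\Gamma(z,z')=\prod_{v\in\cR_z}\frac{H_{z'}(v)}{H_{z'}(0)}
=\frac{\prod_{v\in\cR_z}\prod_{u\in\cL_{z'}}(v-u)}{\prod_{u\in\cL_{z'}}(-u)^N\prod_{v\in\cR_z}(v+1)^{L-N}},\qquad \Gamma(z,0)=1,
\]
and
\[
\sC_Y(\bz)=\cE_Y(z_1)\prod_{\ell=1}^m\frac{s_\ell}{s_\ell-s_{\ell+1}}\,
\frac{\mathrm E_\ell(z_\ell)}{\mathrm E_{\ell-1}(z_\ell)}\,\frac{\Gamma(z_\ell,z_{\ell-1})}{\Gamma(z_\ell,z_\ell)} .
\]
\end{defn}

The disjoint union $\cS=\cS_1\cup\dots\cup\cS_m$ is partitioned by each of the two families
\[
U_\ell=\cL_\ell\cup\cR_{\ell+1},\qquad U'_\ell=\cR_\ell\cup\cL_{\ell+1},\qquad 0\le\ell\le m .
\]
Define $f:\cS\to\CC$ by $f=g_\ell$ on $\cL_\ell$ and $f=1/g_\ell$ on $\cR_\ell$. Write $\ch_0(w,w')=\ch_Y(w,w';z_1)$, and $\ch_\ell=1$ for $\ell\ge1$.

\begin{defn}[The determinant $\sD_Y$]\label{def:D}
For $w\in U_\ell\cap\cS_i$ and $w'\in U'_\ell\cap\cS_j$, let
\begin{equation}\label{eq:kernel}
\sK(w,w')=\frac{J(w)f(w)H_i(w)^2}{H_{\bar\imath}(w)H_{\bar\jmath}(w')(w-w')}\Big(1-\frac{s_{\bar\jmath}}{s_j}\Big)\ch_\ell(w,w'),
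\end{equation}
where the bar exchanges the indices $\ell$ and $\ell+1$. All other entries of the $\cS\times\cS$ matrix $\sK$ are zero. With respect to the sets $\cL_1\cup\cR_2\cup\cL_3\cup\cdots$ and $\cR_1\cup\cL_2\cup\cR_3\cup\cdots$, it has the form
$\left(\begin{smallmatrix}0&\sK_1\\ \sK_2&0\end{smallmatrix}\right)$. We set
\[
\sD_Y(\bz)=\det(I-\sK_1\sK_2)=\det(I\pm\sK).
\]
\end{defn}

The matrix $\sK_1$ collects the blocks with $\ell$ odd, in which $\bar\imath=i-(-1)^i$, and $\sK_2$ collects those with $\ell$ even, in which $\bar\imath=i+(-1)^i$. They agree entry by entry with the kernels $\sK_1^Y$ and $\sK_2^Y$ of \cite{BL21}.

\section{Toeplitz-like formula}\label{sec:toeplitz}

Let $\cP$ be the space of polynomials of degree less than $L$. For $0<|z|<r_0$ and a function $\varphi$ on $\cS_z$, let $\Pi_z\varphi$ be the element of $\cP$ which agrees with $\varphi$ on $\cS_z$. If $\varphi$ is a polynomial, this is its remainder modulo $p-z^L$, and in that case we also allow $z=0$. Let $\theta:\cP\to\CC^N$ record the coefficients of $1,w,\dots,w^{N-1}$. Set
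\[
M_\ell\varphi=\Pi_{z_\ell}(g_\ell\varphi),\qquad \psi_j(w)=w^{j-1}(w+1)^{y_j+L-j},\qquad \sigma_\ell=(-1)^{N-1}s_\ell .
\]

\begin{prop}[Toeplitz-like formula]\label{prop:toeplitz}
Let $T$ be the $N\times N$ matrix with columns $\theta M_m\cdots M_1\psi_j$, $1\le j\le N$. The probability in \eqref{eq:finite} equals
\begin{equation}\label{eq:toeplitz}
\oint\cdots\oint\det T\;\prod_{\ell=1}^m\frac{s_\ell\,\sigma_\ell^{k_\ell-k_{\ell-1}}}{s_\ell-s_{\ell+1}}\,\ddbar{z_\ell}{z_\ell}.
\end{equation}
\end{prop}

This is a form of \cite[Theorem 3.1]{BL19}. To prove it, we use the functions $e_{k,x}(w)=w^{k-N-1}(w+1)^{x-k+N}$. They satisfy
\begin{equation}\label{eq:e}
e_{k,x+1}-e_{k,x}=w\,e_{k,x}=e_{k+1,x+1},\qquad e_{k+N,x+L}=p\,e_{k,x},\qquad F_\ell=e^{t_\ell w}/e_{k_\ell,a_\ell}.
\end{equation}
For a configuration $X$ and integers $k,a$, define an element of the exterior power $\bigwedge^N\cP$ by
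\begin{equation}\label{eq:Psi}
\Psi^z_{k,a}(X)=\Pi_z\varphi_k\wedge\dots\wedge\Pi_z\varphi_{k+N-1},\qquad
\varphi_j=\frac{e_{j,x_j}}{e_{k,a}}=w^{j-k}(w+1)^{(x_j-a)-(j-k)} .
\end{equation}

\subsection{Indicators and time evolution}

\begin{lm}[Indicator]\label{lm:indicator}
If $0\le|z'|<|z|<r_0$ on the circle of integration, then
\[
\oint\frac{z^L}{z^L-z'^L}\,\Psi^z_{k,a}(X)\,\ddbar zz=
\begin{cases}\Psi^{z'}_{k,a}(X),&x_k\ge a,\\ 0,&x_k<a.\end{cases}
\]
\end{lm}

\begin{proof}
The rational function $\varphi_j$ has degree $x_j-a$, and it becomes a polynomial when multiplied by a power of $p$. Repeated division by $p$ gives a finite expansion
\[
\varphi_j=\sum_{n\le (x_j-a)/L}P_{j,n}\,p^n\quad\text{with }P_{j,n}\in\cP,\qquad\text{so that}\qquad
\Pi_z\varphi_j=\sum_{n\le (x_j-a)/L}P_{j,n}\,z^{nL}.
\]
The integral sends $z^{nL}$ to $z'^{nL}$ if $n\ge0$, and to $0$ if $n<0$.

If $x_k\ge a$, then $x_j-a\ge j-k$ and every $\varphi_j$ is a polynomial. Only terms with $n\ge0$ occur, so $\Psi^z_{k,a}(X)$ is a polynomial in $z^L$.

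If $x_k<a$, then $x_j-a<L$ for $k\le j<k+N$, because $x_j<x_k+L$. So every factor has only terms with $n\le0$, and the first factor has only terms with $n\le-1$. Hence $\Psi^z_{k,a}(X)$ contains only negative powers of $z^L$.
\end{proof}

For $z$ on a fixed circle, the norm of $\Psi^z_{k,a}(X(t))$ is at most $C^{1+\nu}$, where $\nu$ is the Poisson number of rings up to time $t$. Thus the expectations below exist, and they commute with integration in $z$. Let $\mathcal F_t$ be the filtration of the process.

\begin{lm}[Time evolution]\label{lm:evolution}
For $1\le\ell\le m$,
\[
\E\big[\Psi^{z_\ell}_{k_\ell,a_\ell}(X(t_\ell))\,\big|\,\mathcal F_{t_{\ell-1}}\big]
=\sigma_\ell^{k_\ell-k_{\ell-1}}\,\big({\textstyle\bigwedge^N}M_\ell\big)\,\Psi^{z_\ell}_{k_{\ell-1},a_{\ell-1}}(X(t_{\ell-1})).
\]
\end{lm}

\begin{proof}
Identify $P_1\wedge\dots\wedge P_N$ with the function $\det[P_j(w_i)]$ of $w_1,\dots,w_N\in\cS_\ell$. Then $\bigwedge^NM_\ell$ is multiplication by $\prod_ig_\ell(w_i)$, and
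\[
\Psi^{z_\ell}_{k,a}(X)=\frac{\Phi_k(X)}{\prod_ie_{k,a}(w_i)},\qquad
\Phi_k(X)=\det\big[e_{j,x_j}(w_i)\big]_{1\le i\le N,\ k\le j<k+N}.
\]
Since $p(w_i)=s_\ell$, a cyclic shift of the columns gives $\Phi_{k+1}=\sigma_\ell\Phi_k$. By the last identity in \eqref{eq:e} and the Markov property, it remains to show that for every deterministic $X(0)$,
\begin{equation}\label{eq:eigen}
\E\,\Phi_k(X(t))=e^{t(w_1+\dots+w_N)}\Phi_k(X(0)).
\end{equation}

Let $\Phi^{(j)}$ be the determinant $\Phi_k(X)$ with column $j$ replaced by $w_ie_{j,x_j}(w_i)$. If class $j$ is chosen and moves, then $\Phi_k$ changes by $\Phi^{(j)}$, by \eqref{eq:e}. If it is blocked, the new column is $e_{j+1,x_{j+1}}(w_i)$. This is the next column, or $s_\ell$ times the first one, so $\Phi^{(j)}=0$ is again the change in $\Phi_k$. The Leibniz formula gives $\sum_j\Phi^{(j)}=(\sum_iw_i)\Phi_k$. Each ring therefore multiplies the expectation by $1+\frac1N\sum_iw_i$. Averaging over the Poisson number of rings, whose mean is $Nt$, gives \eqref{eq:eigen}.
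\end{proof}

\subsection{Proof of Proposition~\ref{prop:toeplitz}}

Let $\Omega_\ell=\bigcap_{i=1}^\ell\{x_{k_i}(t_i)\ge a_i\}$ and $V_\ell(z)=\E\big[\Psi^z_{k_\ell,a_\ell}(X(t_\ell));\,\Omega_\ell\big]$. Since $e_{k_0,a_0}=1$ and $e_{j+N,y_j+L}=\psi_j$, we have $V_0(z)=\Pi_z\psi_1\wedge\dots\wedge\Pi_z\psi_N$. Apply Lemma~\ref{lm:indicator} to the last condition in $\Omega_\ell$, and then Lemma~\ref{lm:evolution}. We get
\[
V_\ell(z_{\ell+1})=\oint\frac{s_\ell\,\sigma_\ell^{k_\ell-k_{\ell-1}}}{s_\ell-s_{\ell+1}}\,\big({\textstyle\bigwedge^N}M_\ell\big)V_{\ell-1}(z_\ell)\,\ddbar{z_\ell}{z_\ell},\qquad 1\le\ell\le m .
\]
Iterating, we see that the linear functional $P_1\wedge\dots\wedge P_N\mapsto\det[\theta P_1,\dots,\theta P_N]$ sends $V_m(0)$ to \eqref{eq:toeplitz}.

The same functional sends $\Psi^0_{k,a}(X)$ to $1$ whenever $x_k\ge a$. Indeed, $\Pi_0$ preserves the first $N$ coefficients of a polynomial because $w^N$ divides $p$, and $\varphi_j=w^{j-k}(1+O(w))$. So it sends $V_m(0)$ to $\prob_Y(\Omega_m)$. \qed

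\section{From the Toeplitz-like determinant to a Fredholm determinant}\label{sec:det}

Assume that $\cE_Y(z_1)\ne0$. In this section $g_\ell$ may be any function on $\cS_\ell$ with no zero on $\cR_\ell$. Put $\omega_\ell=q_{\ell,\LL}\,q_{\ell+1,\RR}$, and define an $\cS\times\cS$ matrix $Q$ by
\begin{equation}\label{eq:Q}
Q(w',w)=\frac{\omega_\ell(w')}{\omega_\ell'(w)(w'-w)}\,\ch_\ell(w,w')\qquad\text{for }w'\in U'_\ell,\ w\in U_\ell,\ 0\le\ell\le m,
\end{equation}
with all other entries zero. We regard $f$ as a diagonal matrix.

\begin{prop}[Determinant identity]\label{prop:det}
Let $T^\circ$ be the matrix $T$ obtained when each $g_\ell$ is replaced by $0$ on $\cL_\ell$. Then
\begin{equation}\label{eq:det}
\det T=\det T^\circ\,\det(I-fQ),
\end{equation}
and
\begin{equation}\label{eq:T0}
\det T^\circ=\cE_Y(z_1)\,H_m(0)^N\prod_{\ell=1}^m\prod_{v\in\cR_\ell}g_\ell(v)\frac{H_{\ell-1}(v)}{H_\ell(v)} .
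\end{equation}
\end{prop}

\begin{proof}
Let $\cP_0$ be the span of $\psi_1,\dots,\psi_N$. Consider the linear map $\cP_0\oplus\cP^m\to\CC^{\cS}\oplus\CC^N$ given by
\[
(P_0,P_1,\dots,P_m)\longmapsto\Big((P_1-g_1P_0)|_{\cS_1},\ \dots,\ (P_m-g_mP_{m-1})|_{\cS_m},\ \theta P_m\Big).
\]
We compute its determinant in two systems of coordinates on the domain.

\emph{First system.} Use $P_1|_{\cS_1},\dots,P_m|_{\cS_m}$ and the vector $c$ defined by $P_0=\sum_jc_j\psi_j$. The $\cS\times\cS$ block of the map is unitriangular. Its Schur complement is found by setting the first $m$ components to zero, which gives $P_\ell=M_\ell P_{\ell-1}$ and $\theta P_m=Tc$. The determinant is therefore $\det T$.

\emph{Second system.} Use $P_0|_{U_0},\dots,P_m|_{U_m}$ and $\theta P_m$. For $\ell\ge1$, these are the interpolation data of $P_\ell$ at the $L$ zeros of $\omega_\ell$, counted with multiplicity. For $\ell=0$, they are coordinates on $\cP_0$ because $\cE_Y(z_1)\neq0$ and
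\begin{equation}\label{eq:psi}
\det[\psi_j(w_i)]=\cG_Y(W)\det\big[q_{0,\LL}(w_i)w_i^{j-1}\big].
\end{equation}
When $\theta P_m=0$, we have
\begin{equation}\label{eq:lagrange}
P_\ell(w')=\sum_{w\in U_\ell}Q(w',w)P_\ell(w),\qquad w'\in U'_\ell .
\end{equation}
This is Lagrange's formula for $\ell\ge1$, and it is Cramer's rule together with \eqref{eq:psi} for $\ell=0$. Now divide the component of the map at each $v\in\cR_\ell$ by $-g_\ell(v)$. The components at $u\in\cL_\ell$ and $v\in\cR_\ell$ then read
\[
P_\ell(u)-f(u)P_{\ell-1}(u)\qquad\text{and}\qquad P_{\ell-1}(v)-f(v)P_\ell(v).
\]
In each of them, the first term is the coordinate with the same index, and \eqref{eq:lagrange} applies to the second. So the matrix has become $\left(\begin{smallmatrix}I-fQ&*\\0&I\end{smallmatrix}\right)$.

The change of coordinates does not involve the $g_\ell$. Hence $\det T=D\det(I-fQ)$, where $D$ does not depend on the values of the $g_\ell$ at the left roots. If these values are zero, then $fQ$ is strictly triangular for the order $\cR_1,\cL_1,\cR_2,\cL_2,\dots$. Thus $D=\det T^\circ$, which proves \eqref{eq:det}.

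To prove \eqref{eq:T0}, suppose that $g_\ell=0$ on $\cL_\ell$ for all $\ell$. For $\ell\ge1$, let $\cP_\ell\subset\cP$ be the space with basis $q_{\ell,\LL}(w)w^{j-1}$, $1\le j\le N$. Then $M_\ell$ maps $\cP_{\ell-1}$ into $\cP_\ell$. Evaluating on $\cR_\ell$ and cancelling a Vandermonde determinant, we find that its determinant in these bases is $\prod_{v\in\cR_\ell}g_\ell(v)q_{\ell-1,\LL}(v)/q_{\ell,\LL}(v)$. For $\ell=1$ there is the further factor $\cE_Y(z_1)$, by \eqref{eq:psi}. Finally, $\theta$ is triangular on $\cP_m$, with diagonal entries $q_{m,\LL}(0)=H_m(0)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:finite}}\label{sec:proof}

We show that the integrand of \eqref{eq:toeplitz} is $\sC_Y\sD_Y$ when $\cE_Y(z_1)\ne0$. Since $T$ is analytic in $\bz$, this also proves the claim about analyticity. It is enough to identify the two factors in \eqref{eq:det}.

\medskip\noindent\emph{The factor $\sC_Y$.} Setting $w=0$ in $p-s_\ell=q_{\ell,\LL}\,q_{\ell,\RR}$ gives $\prod_{u\in\cL_\ell}(-u)=\sigma_\ell/\prod_{v\in\cR_\ell}v$. Therefore
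\[
\frac{\mathrm E_\ell(z_\ell)}{\mathrm E_{\ell-1}(z_\ell)}=\sigma_\ell^{k_\ell-k_{\ell-1}}\prod_{v\in\cR_\ell}g_\ell(v),
\qquad\text{while}\qquad
\prod_{\ell=1}^m\frac{\Gamma(z_\ell,z_{\ell-1})}{\Gamma(z_\ell,z_\ell)}=H_m(0)^N\prod_{\ell=1}^m\prod_{v\in\cR_\ell}\frac{H_{\ell-1}(v)}{H_\ell(v)}
\]
by telescoping. Comparing with \eqref{eq:T0}, we obtain $\sC_Y=\det T^\circ\prod_\ell s_\ell\sigma_\ell^{k_\ell-k_{\ell-1}}/(s_\ell-s_{\ell+1})$.

\medskip\noindent\emph{The factor $\sD_Y$.} We have $\omega_\ell=(p-s_{\ell+1})H_\ell/H_{\ell+1}$ for $\Re w>-\rho$, and $\omega_\ell=(p-s_\ell)H_{\ell+1}/H_\ell$ for $\Re w<-\rho$. So, for $w\in U_\ell\cap\cS_i$ and $w'\in U'_\ell\cap\cS_j$,
\[
\omega_\ell(w')=(s_j-s_{\bar\jmath})\frac{H_j(w')}{H_{\bar\jmath}(w')},\qquad
\omega_\ell'(w)=\frac{s_i\,H_{\bar\imath}(w)}{J(w)H_i(w)},\qquad
f(w)Q(w',w)=-\sK(w,w')\,\frac{s_jH_j(w')}{s_iH_i(w)} .
\]
Thus $fQ^{\mathsf T}$ is conjugate to $-\sK$ by a diagonal matrix, and $\det(I-fQ)=\det(I-fQ^{\mathsf T})=\sD_Y$. \qed

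\begin{rmk}\label{rmk:normalize}
The last paragraph holds for arbitrary $g_\ell$ and gives $\sD_Y=\det T/\det T^\circ$. In particular, $\sD_Y$ does not change when each $g_\ell$ is multiplied by a non-zero constant.
\end{rmk}

\section{Large time limit}\label{sec:limit}

We now let $L\to\infty$, with $\rho=N_L/L$ in a compact subset of $(0,1)$ and with initial conditions $Y_L$ labelled so that $y_N\le0<y_{N+1}$. We use the variables $\zeta=\zeta_w$ and $\lz$ defined by
\[
w=-\rho+\varepsilon\zeta,\qquad z^L=p(-\rho)\,\lz,\qquad\text{where }\varepsilon=\sqrt{\rho(1-\rho)/L}.
\]
The Bethe equation becomes $\hat p(\zeta)=\lz$, where
\begin{equation}\label{eq:phat}
\hat p(\zeta)=\Big(1-\frac{\varepsilon\zeta}\rho\Big)^N\Big(1+\frac{\varepsilon\zeta}{1-\rho}\Big)^{L-N},\qquad
\frac{\hat p'(\zeta)}{\hat p(\zeta)}=\frac{\rho(1-\rho)}{w(w+1)}\,\zeta .
\end{equation}
Hence $\hat p(\zeta)\to e^{-\zeta^2/2}$ locally uniformly. For $0<|\lz|<1$, let $\LL_\lz$ and $\RR_\lz$ be the sets of solutions of $e^{-\zeta^2/2}=\lz$ in the left and right half planes.

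\subsection{Assumption and limit theorem}

\begin{assum}\label{assum}
There are $r\in(0,1)$ and functions $E_\ic$ and $\chi_\ic$ such that the following hold on the circle $|\lz|=r$.
\begin{enumerate}
\item[(a)] $\cE_{Y_L}(z)\to E_\ic(\lz)\ne0$ uniformly.
\item[(b)] For each $\lz$, we have $\ch_{Y_L}(v,u;z)\to\chi_\ic(\eta,\xi;\lz)$ whenever $\zeta_v\to\eta\in\RR_\lz$ and $\zeta_u\to\xi\in\LL_\lz$.
\item[(c)] For every $\delta>0$ there is a constant $C$ such that $|\ch_{Y_L}(v,u;z)|\le Ce^{\delta(|\zeta_u|^3+|\zeta_v|^3)}$ for all large $L$, all $\lz$, and all $v\in\cR_z$, $u\in\cL_z$.
\end{enumerate}
\end{assum}

Remark~\ref{rmk:assum} explains why this covers the hypotheses of \cite{BL21}.

\begin{thm}[Limit theorem]\label{thm:limit}
Suppose that Assumption~\ref{assum} holds. Let $\gamma_j,\lx_j\in\R$ and $0<\tau_1\le\dots\le\tau_m$, with $\lx_j<\lx_{j+1}$ whenever $\tau_j=\tau_{j+1}$. Put
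\[
t_j=\frac{\tau_jL^{3/2}}{\sqrt{\rho(1-\rho)}},\qquad n_j=\lfloor\gamma_jL+(1-2\rho)t_j\rfloor .
\]
Then, locally uniformly in the parameters,
\begin{equation}\label{eq:limit}
\begin{split}
\lim_{L\to\infty}\prob_{Y_L}\bigg(\bigcap_{j=1}^m\bigg\{&\frac{\mathbf h(n_j,t_j)-(1-2\rho)\gamma_jL-(1-2\rho+2\rho^2)t_j}{-2\sqrt{\rho(1-\rho)L}}\le\lx_j\bigg\}\bigg)\\
&=\oint\cdots\oint\mathrm C_\ic(\mathbf z)\,\mathrm D_\ic(\mathbf z)\,\ddbar{\lz_1}{\lz_1}\cdots\ddbar{\lz_m}{\lz_m}.
\end{split}
\end{equation}
Here $\mathbf z=(\lz_1,\dots,\lz_m)$ runs over circles with $0<|\lz_m|<\dots<|\lz_1|=r$, and the integrand is defined in the next subsection.
\end{thm}

\subsection{The limiting integrand}

Set $\lz_0=\lz_{m+1}=0$ and $\tau_0=\gamma_0=\lx_0=0$. All vertical lines are oriented upwards. Define
\[
A_1(\lz)=-\frac1{\sqrt{2\pi}}\sum_{n\ge1}\frac{\lz^n}{n^{3/2}},\qquad
A_2(\lz)=-\frac1{\sqrt{2\pi}}\sum_{n\ge1}\frac{\lz^n}{n^{5/2}},\qquad
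B(\lz,\lz')=\frac1{4\pi}\sum_{n,n'\ge1}\frac{\lz^n(\lz')^{n'}}{(n+n')\sqrt{nn'}},
\]
and
\[
\mathrm C_\ic(\mathbf z)=E_\ic(\lz_1)\prod_{\ell=1}^m\frac{\lz_\ell}{\lz_\ell-\lz_{\ell+1}}\,
e^{(\lx_\ell-\lx_{\ell-1})A_1(\lz_\ell)+(\tau_\ell-\tau_{\ell-1})A_2(\lz_\ell)+2B(\lz_\ell,\lz_\ell)-2B(\lz_\ell,\lz_{\ell-1})}.
\]
With the upper sign for $\Re\zeta<0$ and the lower sign for $\Re\zeta>0$, let
\[
\lh(\zeta,\lz)=\pm\int_{\ii\R}\frac{\log(1-\lz e^{\xi^2/2})}{\xi-\zeta}\ddbar\xi{},\qquad
\mathrm f_i(\zeta)=e^{\pm\left(-\frac13(\tau_i-\tau_{i-1})\zeta^3+\frac12(\gamma_i-\gamma_{i-1})\zeta^2+(\lx_i-\lx_{i-1})\zeta\right)} .
\]
The kernel $\mathrm K$ has the block structure of Definition~\ref{def:D}, with $\LL_{\lz_\ell},\RR_{\lz_\ell}$ in place of $\cL_\ell,\cR_\ell$. Its entries are
\[
\mathrm K(\zeta,\zeta')=\frac{\mathrm f_i(\zeta)\,e^{2\lh(\zeta,\lz_i)-\lh(\zeta,\lz_{\bar\imath})-\lh(\zeta',\lz_{\bar\jmath})}}{\zeta(\zeta-\zeta')}\Big(1-\frac{\lz_{\bar\jmath}}{\lz_j}\Big),
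\]
multiplied by $\chi_\ic(\zeta,\zeta';\lz_1)$ in the block $\ell=0$. Finally, $\mathrm D_\ic(\mathbf z)=\det(I-\mathrm K_1\mathrm K_2)=\det(I-\mathrm K)$ is defined by its Fredholm series. The proof will show that $\mathrm K$ is trace class after a diagonal conjugation. The right-hand side of \eqref{eq:limit} is the function $\mathbb F_\ic$ of \cite{BL21}.

\begin{rmk}[Comparison of the hypotheses]\label{rmk:assum}
Assumption 6.3 of \cite{BL21} has three parts, each uniform in $\lz$.
\begin{enumerate}
\item[(A)] $\cE_{Y_L}$ converges, with a rate, to an analytic function $E_\ic\not\equiv0$.
\item[(B)] For every $\epsilon\in(0,1/8)$, one has $\ch_{Y_L}=\chi_\ic+O(L^{4\epsilon-1/2})$ in the window $|\zeta_u|,|\zeta_v|\le L^\epsilon$. Here the rescaled Bethe roots are matched with limiting roots at distance $o(1)$.
\item[(C)] Outside the window of some exponent $\epsilon_0<1/8$, one has $|\ch_{Y_L}|\le\exp(C\max(|\zeta_u|,|\zeta_v|)^{3-\epsilon'})$ with $\epsilon'>0$.
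\end{enumerate}
Choose the circle for $\lz_1$ to avoid the zeros of $E_\ic$. Then (a) and (b) hold, and (c) holds outside the window. Inside the window, (B) reduces (c) to the same bound for $\chi_\ic(\eta,\xi;\lz)$. To obtain this bound, fix $\epsilon_1\in(\epsilon_0,1/8)$ and apply (B) and (C) at a period $L$ with $L^{\epsilon_0}+1<\max(|\xi|,|\eta|)<L^{\epsilon_1}-1$.

One may also restrict $L$ to a subsequence, which could be too sparse to contain such a period. The bound on $\chi_\ic$ is then a tacit part of the definition of $\mathbb F_\ic$. It says exactly that, for $m=1$ and every $\tau_1>0$, the summands of $\operatorname{Tr}\mathrm K_1\mathrm K_2$, the first term of the Fredholm series, are bounded on the contour.
\end{rmk}

\subsection{Proof of Theorem~\ref{thm:limit}}

We let the parameters depend on $L$ and converge to an admissible point. Convergence along all such sequences gives local uniformity. By \eqref{eq:height}, after changing $\gamma_j$ and $\lx_j$ by $o(1)$, the $j$th event in \eqref{eq:limit} is $\{x_{k_j}(t_j)\ge a_j\}$ with the integers
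\[
a_j=1+\gamma_jL+(1-2\rho)t_j,\qquad k_j=N+1+\rho\gamma_jL-\rho^2t_j+\lx_jL\varepsilon .
\]
For $0\le j\le m$ we then have the exact formulas
\begin{gather}
F_j(w)=w^{\rho^2t_j-\rho\gamma_jL-\lx_jL\varepsilon}\,(w+1)^{-(1-\rho)^2t_j-(1-\rho)\gamma_jL+\lx_jL\varepsilon}\,e^{t_jw},\label{eq:F}\\
\frac{\dd}{\dd\zeta}\log F_j=\frac{\rho(1-\rho)}{-w(w+1)}\,(-\tau_j\zeta^2+\gamma_j\zeta+\lx_j).\label{eq:dF}
\end{gather}
By Remark~\ref{rmk:normalize}, we may define $f$ using $g_i/g_i(-\rho)$ instead of $g_i$, and we do so from now on. Then \eqref{eq:dF} shows that $f(w)\to\mathrm f_i(\zeta)$ if $w\in\cS_i$ and $\zeta_w\to\zeta$.

The integrand of \eqref{eq:finite} depends only on $\mathbf z$, and the integral is its average over a torus. So it suffices to show that $\sC_{Y_L}\to\mathrm C_\ic$ and $\sD_{Y_L}\to\mathrm D_\ic$ pointwise and boundedly on the torus in \eqref{eq:limit}. Below, $L$ is large, and $c,C$ are positive constants independent of $L$ and of the point of the torus. We write $a\asymp b$ for $ca\le b\le Ca$.

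\begin{lm}[Products over Bethe roots]\label{lm:products}
The function $\sC_{Y_L}$ converges boundedly to $\mathrm C_\ic$. The functions $H_i(w)^{\pm1}$ are uniformly bounded for $|\Re\zeta_w|\ge c$, and $H_i(w)\to e^{\lh(\zeta,\lz_i)}$ if $\zeta_w\to\zeta\notin\ii\R$.
\end{lm}

\begin{proof}
Choose $d>0$ and $r'$ with $r<r'<e^{-d^2/2}$. In the strip $0\le\Re\zeta\le d$, formula \eqref{eq:phat} and Bernoulli's inequality give
\[
|\hat p(\zeta)|\ge\hat p(\Re\zeta)\big(1+\varepsilon^2(\Im\zeta)^2\big)^{L/2}\ge r'\big(1+c(\Im\zeta)^2\big)^2 .
\]
So the strip contains no Bethe root. In it, $\lambda_i(\zeta)=\log(1-\lz_i/\hat p(\zeta))$ is bounded by $C(1+|\zeta|)^{-4}$ and converges to $\log(1-\lz_ie^{\zeta^2/2})=-\sum_{n\ge1}\lz_i^ne^{n\zeta^2/2}/n$.

Apply the residue theorem to $\varphi\,\dd\log(1-s_i/p)$ in a half plane, and integrate by parts. If $\varphi(w)$ is analytic and of at most linear growth in the relevant closed half plane, we get
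\[
\sum_{v\in\cR_i}(\varphi(v)-\varphi(0))=\int\lambda_i\,\ddbar\varphi{},\qquad
\sum_{u\in\cL_i}(\varphi(u)-\varphi(-1))=-\int\lambda_i\,\ddbar\varphi{},
\]
along any vertical line in the strip. Taking logarithms in the definitions of $H_i$ and $\mathrm E_j$, and then using $\varphi=\log H_j$, we find
\begin{gather*}
H_i(w)=\exp\Big(\pm\int_{\ii\R}\frac{\lambda_i(\xi)}{\xi-\zeta_w}\ddbar\xi{}\Big),\qquad
\mathrm E_j(z_i)=\exp\Big(\int_{\ii\R}\lambda_i\,\ddbar{\log F_j}{}\Big),\\
\Gamma(z_i,z_j)=\exp\Big(-\int_{d+\ii\R}\int_{\ii\R}\frac{\lambda_i(\eta)\lambda_j(\xi)}{(\eta-\xi)^2}\ddbar\xi{}\ddbar\eta{}\Big),
\end{gather*}
with the same sign convention as for $\lh$. The first factor in \eqref{eq:dF} has modulus at most $1$ on $\ii\R$ and tends to $1$. Hence all three exponents are bounded, and they converge by dominated convergence.

The first limit is $\lh(\zeta,\lz_i)$. The other two are evaluated term by term from
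\[
\int e^{n\zeta^2/2-x\zeta}\ddbar\zeta{}=\frac{e^{-x^2/(2n)}}{\sqrt{2\pi n}},\qquad
\frac1{(\eta-\xi)^2}=\int_0^\infty xe^{-x(\eta-\xi)}\dd x .
\]
They equal $\lx_jA_1(\lz_i)+\tau_jA_2(\lz_i)$ and $-2B(\lz_i,\lz_j)$. Together with Assumption~\ref{assum}(a), this proves the lemma.
\end{proof}

\begin{lm}[Estimates at the Bethe roots]\label{lm:roots}
Let $w\in\cS_i$ and $\zeta=\zeta_w$.
\begin{enumerate}
\item[(i)] We have $|w|\asymp|w+1|\asymp1$ and $|\Re\zeta|\ge c(1+|\zeta|)$.
\item[(ii)] We have $|f(w)|\le Ce^{-c|\zeta|}$. If $i=1$, then $|f(w)|\le Ce^{-c|\zeta|^3}$.
\item[(iii)] If $w\in U_\ell$ and $w'\in U'_\ell$, then $|\zeta(\zeta-\zeta_{w'})|\ge c$.
\item[(iv)] For every $R>0$, at most $C(1+R^2)$ points of $\cS$ satisfy $|\zeta|\le R$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) Put $\alpha=\log\frac{|w|}\rho$, $\beta=\log\frac{|w+1|}{1-\rho}$ and $\kappa=-\log|\lz_i|>0$. The Bethe equation gives
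\begin{equation}\label{eq:ab}
\rho\alpha+(1-\rho)\beta=-\kappa/L .
\end{equation}
The symmetry $(w,\rho)\mapsto(-1-w,1-\rho)$ exchanges $\alpha$ and $\beta$ and reverses $\zeta$, so we may take $w$ to be a right root. Then $\beta>0$, hence $\alpha<0$ and $|w|<\rho$. It follows that $\beta$ is bounded, and so is $\alpha$ by \eqref{eq:ab}.

Let $\phi(x)=e^{2x}-1-2x$. The identities $1+2\Re w=|w+1|^2-|w|^2$ and $|w+\rho|^2=(1-\rho)|w|^2+\rho|w+1|^2-\rho(1-\rho)$ become, with the help of \eqref{eq:ab},
\begin{align}
2\varepsilon\Re\zeta&=(1-\rho)^2(e^{2\beta}-1)+\rho^2(1-e^{2\alpha}),\label{eq:tri1}\\
\varepsilon^2(|\zeta|^2+2\kappa)&=\rho(1-\rho)\big(\rho\phi(\alpha)+(1-\rho)\phi(\beta)\big).\notag
\end{align}
Since $\phi(x)\asymp x^2$ on bounded sets, we obtain $\varepsilon\Re\zeta\asymp\beta-\alpha\asymp\varepsilon(1+|\zeta|)$.

(ii) By \eqref{eq:F}, \eqref{eq:ab} and \eqref{eq:tri1}, we have $\log|F_j(w)/F_j(-\rho)|=\tau_jG_3+\gamma_j\kappa+\lx_jG_1$, where
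\[
G_1=L\varepsilon(\beta-\alpha),\qquad G_3=\frac{\rho(1-\rho)}{2\varepsilon^3}\big((1-\rho)^2\phi(\beta)-\rho^2\phi(\alpha)\big).
\]
The symmetry reverses the signs of $G_1$ and $G_3$, and $f$ is inverted on passing from one side to the other. So we may again take $w$ to be a right root, and then
\[
\log|f(w)|\le-(\tau_i-\tau_{i-1})G_3-(\lx_i-\lx_{i-1})G_1+C .
\]
By the proof of (i), $G_1\asymp1+|\zeta|$ and $\beta=\rho(\beta-\alpha)-\kappa/L\ge c\varepsilon|\zeta|$. From $\phi(\beta)\ge2\beta^2+\frac43\beta^3$, $\phi(\alpha)\le2\alpha^2$ and \eqref{eq:ab},
\[
(1-\rho)^2\phi(\beta)-\rho^2\phi(\alpha)\ge\frac43(1-\rho)^2\beta^3-\frac{2\kappa}L\big((1-\rho)\beta-\rho\alpha\big).
\]
Hence $G_3\ge c|\zeta|^3-C$. This gives the cubic bound when $\tau_i-\tau_{i-1}$ has a positive limit, in particular for $i=1$. Otherwise $\lx_i-\lx_{i-1}$ has a positive limit, and $G_1$ gives the linear bound.

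(iii) If $w'\in\cS_i$, the two points lie on opposite sides and (i) applies. If not, the values of $\log|\hat p|$ at $\zeta$ and $\zeta_{w'}$ differ by at least $c$. By \eqref{eq:phat} and (i), $|\hat p'/\hat p|\le C|\zeta|$ on the unit disc about $\zeta$. So $|\zeta-\zeta_{w'}|\ge\min(1,c/|\zeta|)$.

(iv) The inequality $|1+x|\le e^{\Re x+|x|^2/2}$ gives $|\hat p(\xi)|\le e^{|\xi|^2/2}$ for all $\xi\in\CC$. Also $|\hat p(0)-\lz_i|\ge1-r$. Apply Jensen's formula to $\hat p-\lz_i$ on the disc of radius $2R$.
\end{proof}

It remains to treat $\sD_{Y_L}=\det(I+\sK)$. Since
\[
\frac{J(w)}{w-w'}=\frac{w(w+1)}{\rho(1-\rho)}\cdot\frac1{\zeta_w(\zeta_w-\zeta_{w'})},
\]
Lemma~\ref{lm:products} and Assumption~\ref{assum}(b) show that $-\sK(w,w')\to\mathrm K(\zeta,\zeta')$ when $\zeta_w\to\zeta$ and $\zeta_{w'}\to\zeta'$. Conjugate $\sK$ by $|f|^{1/2}$, and $\mathrm K$ likewise. The two lemmas bound the new entries of $\sK$ by
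\begin{equation}\label{eq:bound}
C\,|f(w)f(w')|^{1/2}\,|\ch_\ell(w,w')|\le Ce^{-c|\zeta_w|-c|\zeta_{w'}|}.
\end{equation}
Here we used Assumption~\ref{assum}(c) in the block $\ell=0$, where both points lie in $\cS_1$ and the cubic bound holds. By \eqref{eq:bound} and Lemma~\ref{lm:roots}(iv), the sum of the moduli of the entries is bounded. Moreover, the entries with $\max(|\zeta_w|,|\zeta_{w'}|)>R$ contribute $o(1)$ as $R\to\infty$, uniformly in $L$.

Fix $\mathbf z$, and take $R$ different from the moduli of the limiting roots. These roots are simple. By Hurwitz's theorem, the rescaled Bethe roots in $|\zeta|<R$ correspond bijectively to the limiting roots in this disc, and converge to them. So the determinants truncated to the disc converge, and the bounds above pass to $\mathrm K$. To remove the truncation, recall that the trace norm $\|\cdot\|_1$ is at most the sum of the moduli of the entries, and that trace class operators satisfy \cite[Theorem 3.4]{Sim05}
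\[
|\det(I+A)-\det(I+A')|\le\|A-A'\|_1\,e^{1+\|A\|_1+\|A'\|_1}.
\]
Thus $\sD_{Y_L}$ is bounded and converges to $\mathrm D_\ic$. Together with Lemma~\ref{lm:products} and Theorem~\ref{thm:finite}, this proves Theorem~\ref{thm:limit}. \qed

\begin{thebibliography}{99}

\bibitem{BLL26} J.~Baik, Y.~Liao and Z.~Liu. Periodic KPZ fixed point with general initial conditions. arXiv:2603.01964.

\bibitem{BL18} J.~Baik and Z.~Liu. Fluctuations of TASEP on a ring in relaxation time scale. \emph{Comm. Pure Appl. Math.} 71 (2018), 747--813.

\bibitem{BL19} J.~Baik and Z.~Liu. Multipoint distribution of periodic TASEP. \emph{J. Amer. Math. Soc.} 32 (2019), 609--674.

\bibitem{BL21} J.~Baik and Z.~Liu. Periodic TASEP with general initial conditions. \emph{Probab. Theory Related Fields} 179 (2021), 1047--1144. Statement numbers refer to arXiv:1912.10143.

\bibitem{BW00} E.~L.~Basor and H.~Widom. On a Toeplitz determinant identity of Borodin and Okounkov. \emph{Integral Equations Operator Theory} 37 (2000), 397--401.

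\bibitem{GS92} L.-H.~Gwa and H.~Spohn. Bethe solution for the dynamical-scaling exponent of the noisy Burgers equation. \emph{Phys. Rev. A} 46 (1992), 844--854.

\bibitem{Liao22} Y.~Liao. Multi-point distribution of discrete time periodic TASEP. \emph{Probab. Theory Related Fields} 182 (2022), 1053--1131.

\bibitem{Liu18} Z.~Liu. Height fluctuations of stationary TASEP on a ring in relaxation time scale. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018). arXiv:1610.04601.

\bibitem{Liu22} Z.~Liu. Multipoint distribution of TASEP. \emph{Ann. Probab.} 50 (2022). arXiv:1907.09876.

\bibitem{MR26} K.~Matetski and D.~Remenik. KPZ fluctuations of periodic TASEP. arXiv:2612.51153.

\bibitem{MS13} K.~Motegi and K.~Sakai. Vertex models, TASEP and Grothendieck polynomials. \emph{J. Phys. A} 46 (2013), 355201.

\bibitem{Pro16} S.~Prolhac. Finite-time fluctuations for the totally asymmetric exclusion process. \emph{Phys. Rev. Lett.} 116 (2016), 090601.

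\bibitem{Pro20} S.~Prolhac. Riemann surface for TASEP with periodic boundaries. arXiv:2006.15096.

\bibitem{Sch97} G.~M.~Sch\"utz. Exact solution of the master equation for the asymmetric exclusion process. \emph{J. Stat. Phys.} 88 (1997), 427--445.

\bibitem{Sim05} B.~Simon. \emph{Trace Ideals and Their Applications}, second edition. American Mathematical Society, 2005.

\end{thebibliography}

\end{document}
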